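\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mt}{\otimes_{\min}}
\newcommand{\bs}{\overline{\sigma}}

\begin{document}

\title{Diagonal Compressions and Exotic Group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Exotic group C*-algebra, factorization property, local reflexivity, exactness, local lifting property}
\subjclass[2020]{Primary 22D25; Secondary 46L06, 43A07}

\begin{abstract}
Let $\Gamma$ be a subgroup, not necessarily closed, of an amenable locally compact group $G$. Ruan and Wiersma proved a strong form of the factorization property for the discrete group $\Gamma$. They deduced that many of its exotic C*-algebras are not locally reflexive, are not exact, and fail the local lifting property. We give a short proof of these results in their full generality. It rests on the observation that, for every locally compact group, the map $\lambda_G(s)\otimes\lambda_G(t)\mapsto\delta_{s,t}\lambda_G(s)$ is a weak limit of compressions by explicit isometries. Amenability enters only through almost invariant vectors, and each of the three local properties is then refuted directly from its definition.
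\end{abstract}

\maketitle

\section{Introduction}

The group ring of a non-amenable discrete group $\Gamma$ may have many C*-completions besides $C^*(\Gamma)$ and $C^*_r(\Gamma)$. A completion is called {\em exotic} when its norm lies between the reduced and the full norm and differs from both. Brown and Guentner constructed completions from ideals of $\ell^\infty(\Gamma)$ (see \cite{bg}), and their algebras $C^*_{\ell^p}(\F_d)$ are exotic and have distinct norms for $2<p<\infty$ and $d\geq2$ (see \cite{o}).

Ruan and Wiersma showed that such algebras retain little of the good local behaviour of $C^*_r(\F_d)$ (see \cite{rw}). They considered the C*-algebra $C^*_\pi(\Gamma)$ generated by a unitary representation $\pi$, under the following assumptions:
\begin{enumerate}
\item[(i)] $\Gamma$ is a subgroup, not necessarily closed, of an amenable locally compact group $G$;
\item[(ii)] $\pi$ weakly contains $\pi\otimes\lambda_G|_\Gamma$.
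\end{enumerate}
These hold for $C^*_{\ell^p}(\F_d)$ and for many other examples (see \cite[Example 4.1]{rw}). Their main results say that $C^*_\pi(\Gamma)$ can be locally reflexive or exact only if it is canonically $C^*_r(\Gamma)$, and can have the local lifting property (LLP) only if it is canonically $C^*(\Gamma)$. All of this depends on their factorization theorem \cite[Theorem 3.2]{rw}: under (i), the two-sided regular representation of $\Gamma$ is continuous on the minimal tensor square of $C^*_{\lambda_G|_\Gamma}(\Gamma)$.

The original proof of the factorization theorem uses the injectivity of the von Neumann algebra of $G$, the Effros--Lance theorem on min-continuity of multiplication (see \cite{el}), and the quasi-central approximate identities of Losert and Rindler (see \cite{lr}), followed by several integral estimates. The local properties are then reached through two theorems of Effros and Haagerup (see \cite{eh}). Wiersma later extended the factorization property to non-discrete subgroups (see \cite{w2}) and treated local properties for certain non-discrete groups (see \cite{w1}), again by means of quasi-central approximate identities. Other obstructions to lifting, based on the joint numerical radius, were recently found by Paulsen, Rahaman and Samei (see \cite{prs}).

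The proof given here needs none of these tools. We compress $\lambda_G(s)\otimes\lambda_G(t)$ to a space of functions supported in a thin tube around the diagonal of $G\times G$. Translation by $(s,s)$ preserves the tube, while translation by $(s,t)$ with $s\neq t$ moves any given compact part of it off itself once the tube is thin enough. This yields the factorization theorem with no estimates. A slice map then converts each local property into a norm inequality on $\C[\Gamma]$. Beyond basic C*-algebra theory, the results under (i) and (ii) require only Reiter's condition and Fell's absorption principle.

Several of the ideas have earlier sources. Playing the diagonal of $\Gamma\times\Gamma$ against Fell's absorption principle goes back to Wassermann (see \cite{wa}), and the map $\Phi$ of Section 4 is a compression of the representation $\mu$ used in \cite{rw}. Kirchberg used shrinking neighbourhoods to detect the diagonal (see \cite{k}, and the correction in \cite{thom}). Combining a small neighbourhood with an almost invariant function is also the idea of the averaging argument behind the Losert--Rindler theorem. Our isometries come from the standard fundamental unitary $W\zeta(x,y)=\zeta(x,x^{-1}y)$, and the diagonal projection has a well known counterpart for maximal tensor products (see \cite[Chapter 8]{p}). Finally, the way we use local liftings and the bidual follows \cite{eh}, although no theorem of that paper is needed.

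Section 2 fixes notation. Section 3 constructs the diagonal compression and proves the factorization theorem (Theorem \ref{factorization}). Section 4 treats local reflexivity (Theorem \ref{lr} and Corollary \ref{lrcor}), exactness (Theorem \ref{exact}) and the LLP (Theorem \ref{llp}). In Section 5 we note what the same argument gives when $G$ is not amenable (Proposition \ref{general}).

\section{Preliminaries}

Throughout, $\Gamma$ is a discrete group with left and right regular representations $\lambda$ and $\rho$ and universal representation $\pi_u$. Representations are unitary and act on nonzero Hilbert spaces. A locally compact group $G$ is Hausdorff and has left Haar measure $m$ and left regular representation $\lambda_G$. Subgroups of $G$ need not be closed and are given the discrete topology. The standard facts below can be found in \cite{bo}, unless another reference is given.

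\subsection*{Weak containment}

For $a=\sum a_s s\in\C[\Gamma]$ we put $\pi(a)=\sum a_s\pi(s)$. We write $\pi\prec\beta$ if $\|\pi(a)\|\leq\|\beta(a)\|$ for all $a\in\C[\Gamma]$, that is, if there is a canonical quotient map $C^*_\beta(\Gamma)\to C^*_\pi(\Gamma)$. This relation is preserved by tensoring with a fixed representation. Fell's absorption principle says that $\pi\otimes\lambda$ is equivalent to a multiple of $\lambda$, so
\begin{equation}\label{fell}
\|(\pi\otimes\lambda)(a)\|=\|(\lambda\otimes\pi)(a)\|=\|\lambda(a)\|.
\end{equation}
If $G$ is amenable, Reiter's condition provides unit vectors $\xi_i\in L^2(G)$ such that $\|\lambda_G(s)\xi_i-\xi_i\|\to0$ for all $s\in G$ (see \cite[Appendix G.3]{bhv}). Hence $1_\Gamma\prec\lambda_G|_\Gamma$ for every subgroup $\Gamma$, where $1_\Gamma$ is the trivial representation.

\subsection*{Fourier coefficients and minimal tensor products}

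Suppose that $\lambda\prec\beta$, and let $q\colon C^*_\beta(\Gamma)\to C^*_r(\Gamma)$ be the canonical quotient. The {\em Fourier coefficients} of $x\in C^*_\beta(\Gamma)$ are
\[
\widehat x(s)=\langle q(x)\delta_e,\delta_s\rangle\qquad(s\in\Gamma).
\]
They are bounded linear functionals of $x$, and $\widehat{\beta(t)}(s)=\delta_{s,t}$. Since they depend only on $q(x)$, they are unchanged by canonical quotient maps between such algebras.

If $E$ is a subspace of a C*-algebra $A$ and $T\colon E\to B$ is a complete contraction, then $T\otimes\id\colon E\odot C\to B\mt C$ is contractive for the norm of $A\mt C$, for every C*-algebra $C$. This applies to $*$-homomorphisms, to states, and to unital completely positive (u.c.p.) maps on operator systems.

\section{Diagonal Compression and the Factorization Property}

The group $\Gamma$ has Kirchberg's {\em factorization property} if the representation $(s,t)\mapsto\lambda(s)\rho(t)$ extends to $C^*(\Gamma)\mt C^*(\Gamma)$ (see \cite{k}). We begin with a lemma in which amenability plays no part.

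\begin{lemma}\label{compression}
Let $\Gamma$ be a subgroup of a locally compact group $G$ and put $\sigma=\lambda_G|_\Gamma$. There is a complete contraction $\Psi\colon C^*_\sigma(\Gamma)\mt C^*_\sigma(\Gamma)\to C^*_\sigma(\Gamma)$ such that
\[
\Psi(\sigma(s)\otimes\sigma(t))=\delta_{s,t}\,\sigma(s)\qquad(s,t\in\Gamma).
\]
\end{lemma}

\begin{proof}
For each compact neighbourhood $U$ of $e$, define $V_U\colon L^2(G)\to L^2(G\times G)$ by
\[
(V_U\xi)(x,y)=m(U)^{-1/2}\,\xi(x)\,1_U(x^{-1}y).
\]
This is an isometry because $m(xU)=m(U)$. We claim that, as $U$ shrinks to $\{e\}$,
\begin{equation}\label{limit}
V_U^*(\sigma(s)\otimes\sigma(t))V_U\longrightarrow\delta_{s,t}\,\sigma(s)
\end{equation}
in the weak operator topology.

Translating $x$ and $y$ on the left by the same element does not change $x^{-1}y$. Hence $(\sigma(s)\otimes\sigma(s))V_U=V_U\sigma(s)$, and \eqref{limit} is an equality when $s=t$.

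Now let $s\neq t$, and let $\xi,\eta\in C_c(G)$ be supported in a compact set $K$. Then $V_U\xi$ and $V_U\eta$ are supported in the compact set $K_U=\{(x,xu):x\in K,\ u\in U\}$. The sets $K_U$ decrease to a subset of the diagonal of $G\times G$, and the diagonal is disjoint from its left translate by $(s,t)$. So the compact sets $(s,t)K_U\cap K_U$ decrease to the empty set, and are therefore empty for all small $U$. For such $U$ we have $\langle(\sigma(s)\otimes\sigma(t))V_U\xi,V_U\eta\rangle=0$. As $C_c(G)$ is dense in $L^2(G)$, this proves \eqref{limit}.

On the span of the operators $\sigma(s)\otimes\sigma(t)$, the map $\Psi$ is thus a pointwise weak operator limit of the complete contractions $w\mapsto V_U^*wV_U$. It is therefore well defined and completely contractive, and it extends to the closure.
\end{proof}

The following is \cite[Theorem 3.2]{rw}.

\begin{theorem}\label{factorization}
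Let $\Gamma$ be a subgroup of an amenable locally compact group $G$ and put $\sigma=\lambda_G|_\Gamma$. Then $C^*_\sigma(\Gamma)\mt C^*_\sigma(\Gamma)$ has a state $\varphi$ with $\varphi(\sigma(s)\otimes\sigma(t))=\delta_{s,t}$, and $(s,t)\mapsto\lambda(s)\rho(t)$ extends to a $*$-representation of this algebra. In particular, $\Gamma$ has the factorization property.
\end{theorem}

\begin{proof}
Since $1_\Gamma\prec\sigma$, the trivial representation is a character of $C^*_\sigma(\Gamma)$. Let $\varphi$ be its composition with $\Psi$. This functional has the required values, and it is a state because it is unital and contractive. The vector $\delta_e$ is cyclic for $(s,t)\mapsto\lambda(s)\rho(t)$ and satisfies $\langle\lambda(s)\rho(t)\delta_e,\delta_e\rangle=\delta_{s,t}$, so this is the GNS representation of $\varphi$. For the last assertion, compose with the quotient map from $C^*(\Gamma)\mt C^*(\Gamma)$.
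\end{proof}

\section{Failure of Local Properties}

Let $\sigma$ be a representation of $\Gamma$ with conjugate representation $\bs$. We work with the condition
\begin{equation}\tag{$*$}\label{star}
C^*_\sigma(\Gamma)\mt C^*_{\bs}(\Gamma)\text{ has a state }\varphi\text{ with }\varphi(\sigma(s)\otimes\bs(t))=\delta_{s,t}\text{ for all }s,t\in\Gamma.
\end{equation}
Under assumption (i) of the introduction, $\sigma=\lambda_G|_\Gamma$ satisfies \eqref{star} by Theorem \ref{factorization}. Indeed, $\lambda_G$ commutes with complex conjugation, so $\bs\cong\sigma$ in this case.

\begin{lemma}\label{slice}
Suppose that $\sigma$ satisfies \eqref{star} and that $\pi\otimes\sigma\prec\beta$. Then $\lambda\prec\bs$ and $\lambda\prec\beta$, and there is a contraction $\Phi\colon C^*_\beta(\Gamma)\mt C^*_{\bs}(\Gamma)\to C^*_\pi(\Gamma)$ such that
\begin{equation}\label{coeff}
\Phi(x\otimes\bs(s))=\widehat x(s)\,\pi(s)\qquad\text{and}\qquad\Phi(\beta(s)\otimes y)=\widehat y(s)\,\pi(s)
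\end{equation}
for all $s\in\Gamma$, $x\in C^*_\beta(\Gamma)$ and $y\in C^*_{\bs}(\Gamma)$.
\end{lemma}

\begin{proof}
The restriction of $\varphi$ to either tensor factor takes the value $\delta_{s,e}$ at $s$, so its GNS representation is $\lambda$. Thus $\lambda\prec\sigma$ and $\lambda\prec\bs$, and \eqref{fell} gives $\lambda\prec\pi\otimes\lambda\prec\pi\otimes\sigma\prec\beta$. Let $\Phi$ be the composition
\[
C^*_\beta(\Gamma)\mt C^*_{\bs}(\Gamma)\longrightarrow C^*_\pi(\Gamma)\mt C^*_\sigma(\Gamma)\mt C^*_{\bs}(\Gamma)\xrightarrow{\ \id\otimes\varphi\ }C^*_\pi(\Gamma),
\]
where the first map is induced by $\beta(s)\mapsto\pi(s)\otimes\sigma(s)$. Then $\Phi(\beta(s)\otimes\bs(t))=\delta_{s,t}\,\pi(s)$, and \eqref{coeff} follows by linearity and continuity.
\end{proof}

Under (i) and (ii) we may take $\beta=\pi$ in the lemma. In particular $\lambda\prec\pi$, so that $C^*_\pi(\Gamma)\neq C^*_r(\Gamma)$ canonically exactly when $\pi\not\prec\lambda$.

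\subsection*{Local Reflexivity}

A C*-algebra $A$ is {\em locally reflexive} when each complete contraction from a finite dimensional operator space $E$ into $A^{**}$ is a point-weak* limit of complete contractions $E\to A$.

\begin{theorem}\label{lr}
Suppose that $\sigma$ satisfies \eqref{star} and that $\pi\otimes\sigma\prec\beta$. If $C^*_\beta(\Gamma)$ is locally reflexive, then $\pi\prec\lambda$.
\end{theorem}

\begin{proof}
Let $q\colon C^*_\beta(\Gamma)\to C^*_r(\Gamma)$ be the canonical quotient. The kernel of the normal surjection $q^{**}$ is a direct summand of $C^*_\beta(\Gamma)^{**}$. Inverting $q^{**}$ on the complementary summand gives a $*$-homomorphism $j\colon C^*_r(\Gamma)\to C^*_\beta(\Gamma)^{**}$ with $q^{**}j=\id$.

Fix $a\in\C[\Gamma]$ with support $F$, and let $E$ be the span of $\lambda(F)$. Choose complete contractions $T_i\colon E\to C^*_\beta(\Gamma)$ converging point-weak* to $j|_E$, and put $x_{i,s}=T_i(\lambda(s))$ for $s\in F$. Then $q(x_{i,s})\to\lambda(s)$ weakly, so $\widehat{x_{i,s}}(s)\to1$. By \eqref{coeff} and \eqref{fell},
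\[
\Big\|\sum_{s\in F}a_s\,\widehat{x_{i,s}}(s)\,\pi(s)\Big\|
=\big\|\Phi\big((T_i\otimes\id)((\lambda\otimes\bs)(a))\big)\big\|
\leq\|(\lambda\otimes\bs)(a)\|=\|\lambda(a)\|.
\]
Passing to the limit gives $\|\pi(a)\|\leq\|\lambda(a)\|$.
\end{proof}

The two parts of the next corollary contain \cite[Corollary 4.4]{rw} and \cite[Theorem 4.3]{rw}, respectively. To read the hypothesis of the second part we use the standard characterization of amenable traces, as is done in \cite{rw}: a tracial state $\tau$ on $A$ is amenable if and only if $x\otimes y^{\mathrm{op}}\mapsto\tau(xy)$ extends to a state of $A\mt A^{\mathrm{op}}$ (see \cite[Theorem 6.2.7]{bo}).

\begin{corollary}\label{lrcor}\
\begin{enumerate}
\item[(a)] If {\rm (i)} and {\rm (ii)} hold and $C^*_\pi(\Gamma)\neq C^*_r(\Gamma)$ canonically, then $C^*_\pi(\Gamma)$ is not locally reflexive.
\item[(b)] Let $\Gamma$ be any discrete group. If $\lambda\prec\sigma$ and the canonical trace $\tau(x)=\widehat x(e)$ is amenable on $C^*_\sigma(\Gamma)$, then $C^*_{\pi\otimes\sigma}(\Gamma)$ is not locally reflexive for any $\pi\not\prec\lambda$.
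\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{lr} with $\sigma=\lambda_G|_\Gamma$ and $\beta=\pi$. For (b), identify $C^*_{\bs}(\Gamma)$ with $C^*_\sigma(\Gamma)^{\mathrm{op}}$ by $\bs(t)\mapsto\sigma(t^{-1})^{\mathrm{op}}$. Since $\tau(\sigma(s)\sigma(t^{-1}))=\delta_{s,t}$, amenability of $\tau$ is condition \eqref{star}. Now apply the theorem with $\beta=\pi\otimes\sigma$.
\end{proof}

\subsection*{Exactness}

A C*-algebra $A$ is {\em exact} when the kernel of $A\mt B\to A\mt(B/J)$ equals $A\mt J$ for every closed ideal $J$ of every C*-algebra $B$. The next theorem contains \cite[Theorem 4.5]{rw}. Its proof does not use the deep fact that exact C*-algebras are locally reflexive.

\begin{theorem}\label{exact}
Suppose that $\sigma$ satisfies \eqref{star} and that $\pi\otimes\sigma\prec\beta$. If $C^*_\beta(\Gamma)$ is exact, then $\pi\prec\lambda$. In particular, if {\rm (i)} and {\rm (ii)} hold and $C^*_\pi(\Gamma)\neq C^*_r(\Gamma)$ canonically, then $C^*_\pi(\Gamma)$ is not exact.
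\end{theorem}

\begin{proof}
Let $J$ be the kernel of $C^*_{\bs}(\Gamma)\to C^*_r(\Gamma)$. Elements of $J$ have zero Fourier coefficients, so $\Phi$ vanishes on $C^*_\beta(\Gamma)\mt J$ by \eqref{coeff}. By exactness, $\Phi$ descends to a contraction on $C^*_\beta(\Gamma)\mt C^*_r(\Gamma)$. This contraction sends $(\beta\otimes\lambda)(a)$ to $\pi(a)$, so $\|\pi(a)\|\leq\|\lambda(a)\|$ by \eqref{fell}. For the last assertion take $\sigma=\lambda_G|_\Gamma$ and $\beta=\pi$.
\end{proof}

\subsection*{Local Lifting Property}

A unital C*-algebra $A$ has the {\em LLP} when every u.c.p.\ map from $A$ to a quotient $B/J$ of a unital C*-algebra admits a u.c.p.\ lift to $B$ on each finite dimensional operator system in $A$. The next theorem contains \cite[Theorem 4.7]{rw}.

\begin{theorem}\label{llp}
Suppose that $\sigma$ satisfies \eqref{star} and that $\lambda\prec\pi$. If $C^*_\pi(\Gamma)$ has the LLP, then $\pi_u\prec\pi\otimes\bs$. In particular, if {\rm (i)} and {\rm (ii)} hold and $C^*_\pi(\Gamma)\neq C^*(\Gamma)$ canonically, then $C^*_\pi(\Gamma)$ fails the LLP.
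\end{theorem}

\begin{proof}
Since $\pi_u\otimes\sigma\prec\pi_u$, we may apply Lemma \ref{slice} with $\pi_u$ in place of both $\pi$ and $\beta$. This gives a contraction $\Phi\colon C^*(\Gamma)\mt C^*_{\bs}(\Gamma)\to C^*(\Gamma)$.

Fix $a\in\C[\Gamma]$ with support $F$, and let $E$ be the operator system generated by $\pi(F)$. By the LLP there is a u.c.p.\ map $T\colon E\to C^*(\Gamma)$ lifting the inclusion $E\subseteq C^*_\pi(\Gamma)$. For $s\in F$, the element $T(\pi(s))$ has the same Fourier coefficients as $\pi(s)$. So \eqref{coeff} gives
\[
\pi_u(a)=\Phi\big((T\otimes\id)((\pi\otimes\bs)(a))\big),
\]
and hence $\|\pi_u(a)\|\leq\|(\pi\otimes\bs)(a)\|$.

Under (i) and (ii) we have $\lambda\prec\pi$, and $\sigma=\lambda_G|_\Gamma$ satisfies $\pi\otimes\bs\cong\pi\otimes\sigma\prec\pi$. The LLP therefore forces $\pi_u\prec\pi$, that is, $C^*_\pi(\Gamma)=C^*(\Gamma)$ canonically.
\end{proof}

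\section{Additional Remarks on Non-amenable Ambient Groups}

Amenability of $G$ cannot be removed from Theorem \ref{factorization}, since Thom found a subgroup of a connected Lie group without the factorization property (see \cite{thom}). Lemma \ref{compression} holds for all $G$, however, and it is enough to obstruct local reflexivity and exactness.

\begin{proposition}\label{general}
Let $\Gamma$ be a subgroup of an arbitrary locally compact group $G$, put $\sigma=\lambda_G|_\Gamma$, and suppose that $\pi\otimes\sigma\prec\beta$. If $C^*_\beta(\Gamma)$ is locally reflexive or exact, then $\pi\otimes\sigma\prec\lambda$. In particular, $C^*_{\lambda_G|_\Gamma}(\Gamma)$ can be locally reflexive or exact only if it is canonically $C^*_r(\Gamma)$.
\end{proposition}

\begin{proof}
The map $x\mapsto\Psi(x\otimes1)$ is a scalar-valued unital contraction sending $\sigma(s)$ to $\delta_{s,e}1$. It is thus a state with GNS representation $\lambda$, so $\lambda\prec\sigma\cong\bs$, and $\lambda\prec\beta$ follows as before. Replace $\id\otimes\varphi$ by $\id\otimes\Psi$ in the proof of Lemma \ref{slice}. The resulting contraction sends $\beta(s)\otimes\bs(t)$ to $\delta_{s,t}\,\pi(s)\otimes\sigma(s)$, so the conclusions of that lemma hold with $\pi\otimes\sigma$ in place of $\pi$. The proofs of Theorems \ref{lr} and \ref{exact} use only those conclusions, and they now give $\pi\otimes\sigma\prec\lambda$. For the last assertion take $\pi=1_\Gamma$ and $\beta=\sigma$.
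\end{proof}

\end{document}
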